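\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ho}{H}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\reg}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
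\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Lifts of spherical and $\P^n$-functors]{Lifts of spherical and $\P^n$-functors along \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a lift of a Fourier--Mukai transform along finite \'etale covers of smooth projective stacks is spherical if and only if the transform itself is. The covers need not be Galois, and we assume neither a linearisation nor a vanishing condition. The same holds for $\P^n$-functors whose twist is not the shift $[2]$. We prove that the remaining $\P^n$-functors are inflation functors for actions of $\Z/(n+1)\Z$, and that the statement fails for them. As an application we give criteria for lift and descent along Galois covers with arbitrary groups.
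\end{abstract}
\maketitle

\section{Introduction}
Spherical functors and $\P^n$-functors are a major source of autoequivalences of derived categories. Once such a functor, or an equivalence, has been found between two varieties, one would like to carry it over to their covers and quotients. Given finite \'etale covers $\pi\colon\wt\cX\to\cX$ and $\pi'\colon\wt\cY\to\cY$, a Fourier--Mukai transform $\wt F\colon\Db(\wt\cX)\to\Db(\wt\cY)$ is called a \emph{lift} of $F\colon\Db(\cX)\to\Db(\cY)$, and $F$ a \emph{descent} of $\wt F$, if there are isomorphisms of kernels
\[\wt F\circ\pi^*\cong\pi'^*\circ F,\qquad \pi'_*\circ\wt F\cong F\circ\pi_*\,.\]

Equivalences were lifted to canonical covers by Bridgeland and Maciocia \cite{BM} and to other cyclic covers by Lombardi and Popa \cite{LP}. Building on work of Ploog \cite{Pl}, Krug and Sosna \cite[Thm.\ 1.1]{KS} state the following for Galois covers with groups $H$ and $H'$.

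\emph{A kernel on $\wt\cX\times\wt\cY$ which is linearised with respect to an isomorphism $H\cong H'$ has a descent. This descent inherits the property of being fully faithful or an equivalence. It also inherits the property of being spherical with cotwist $C$, or a $\P^n$-kernel with cotwist $D$, provided that}
\begin{equation}\label{KScond}
\Hom(\reg_\Delta,C)=0,\quad\text{respectively}\quad\Hom(\reg_\Delta,D^i)=0\ \text{ for }1\le i\le n.
\end{equation}
\emph{For abelian groups there is a corresponding statement about lifts.}

For cyclic groups and simple kernels, they also show that an invariant kernel can be linearised. Equivariant functors and equivalences have since been studied further, for example in \cite{CCR}, \cite{BO} and \cite{Zuo}. For spherical and $\P^n$-functors we know of no general result beyond \cite{KS}.

Our main theorem dispenses with the condition (\ref{KScond}), with the linearisation and with the groups, and it works in both directions.

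\begin{theorem}\label{main}
Let $\pi\colon\wt\cX\to\cX$ and $\pi'\colon\wt\cY\to\cY$ be finite \'etale covers of smooth projective stacks, not necessarily Galois, and let $\wt F$ be any lift of $F$.
\begin{enumerate}
\item $\wt F$ is fully faithful, an equivalence or spherical if and only if $F$ has the same property. In the spherical case, the twist of $\wt F$ is a lift of the twist of $F$.
\item $\wt F$ is a $\P^n$-functor whose twist is not $[2]$ if and only if the same holds for $F$. In this case, the twist of $\wt F$ is a lift of the twist of $F$.
\item If a $\P^n$-functor $\Db(\cX)\to\Db(\cY)$ has twist $[2]$, then its cotwist generates an action of $\Z/(n+1)\Z$ on $\Db(\cX)$, the equivariant category is $\Db(\cY)$, and the functor is the inflation. For every $n\ge2$ there is such a functor which descends along double covers, but none of whose descents is a $\P$-functor.
\end{enumerate}
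\end{theorem}

The examples in (iii) are linearised and satisfy (\ref{KScond}). So the $\P^n$-part of \cite[Thm.\ 1.1]{KS} needs a correction in the case where the cotwist has order exactly $n+1$; see Remark \ref{correction}.

Here $\P^n$-functors are the split ones of \cite{Add}, as in \cite{KS}. For the non-split $\P^n$-functors of Anno and Logvinenko \cite{AL3} we prove less. Their twists lift and descend together with the functor if the counit does not split, which is automatic for $\dim\cX<\dim\cY$; see Corollary \ref{nonsplit}. We make no claim about the filtration of the monad.

Theorem \ref{main} leaves aside the existence of lifts and descents. For Galois covers with arbitrary groups, a linearisation is sufficient (Proposition \ref{galois}), and it is necessary for fully faithful functors and for the $\P^n$-functors of (ii) (Proposition \ref{necessary}). Invariance is sufficient for the descent of all kernels exactly when every abelian subgroup of $H$ is cyclic (Proposition \ref{invariant}).

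Section \ref{prelim} contains the background on kernels and covers. In Section \ref{lifts} we transfer adjunctions, $\P^n$-structures and twists along covers. The argument for $\P^n$-structures needs a cotwist of infinite order, and Section \ref{finite} classifies the remaining case. Examples and Galois covers are treated in Section \ref{applications}, and the necessity of linearisations in the appendix.

\smallskip
\textbf{Conventions.} A \emph{smooth projective stack} is a connected smooth proper Deligne--Mumford stack over $\C$ with projective coarse space and trivial generic stabiliser. A \emph{cover} is a representable finite \'etale morphism between such stacks. Functors are derived. We write $A\mid B$ if $A$ is isomorphic to a direct summand of $B$. References to \cite{KS} are to the arXiv version of November 2014.

\section{Preliminaries}\label{prelim}
\subsection{Kernels}
A \emph{kernel} $F\colon\cX\to\cY$ is an object of $\Db(\cX\times\cY)$. We use the same letter for its Fourier--Mukai transform, write convolution as juxtaposition, and put $\one=\Delta_*\reg$. A kernel is \emph{invertible} if it induces an equivalence. Every kernel has adjoints
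\[F^L=F^\vee\otimes\omega_\cY[\dim\cY],\qquad F^R=F^\vee\otimes\omega_\cX[\dim\cX],\]
with units and counits given by morphisms of kernels; see \cite{CW} and \cite[Sect.\ 3]{KS}. We define $C=C_F$ and $K=K_F$ by the exact triangles
\[\one\xrightarrow{\eta}F^RF\to C,\qquad K\to FF^R\xrightarrow{\eps}\one.\]
Then $F$ is fully faithful if and only if $C=0$, and invertible if and only if $C=0=K$. Besides $\Hom(FA,B)\cong\Hom(A,F^RB)$ we have
\begin{equation}\label{adj}
\Hom(AF^R,B)\cong\Hom(A,BF),\qquad\Hom(A,BF^L)\cong\Hom(AF,B).
\end{equation}
The first map sends $u$ to $uF\circ A\eta$. Hence
\begin{equation}\label{inj}
\End(AF^R)\to\End(AF^RF),\quad u\mapsto uF,\quad\text{is injective.}
\end{equation}
As both algebras are finite-dimensional, $u$ is invertible as soon as $uF$ is.

The categories of kernels are Hom-finite and idempotent complete, so the Krull--Schmidt theorem holds in them. We use it without further mention. A morphism is \emph{radical} if none of its components between indecomposable summands is an isomorphism. The radical morphisms form an ideal $\rad$, and we write $\equiv$ for congruence modulo $\rad$. We need the following standard facts.
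\begin{itemize}
\item A morphism which is invertible modulo $\rad$ is invertible.
\item A morphism $u$ is radical if all endomorphisms $u\circ v$ are nilpotent.
\item The radical of an additive subcategory with finitely many indecomposables is nilpotent.
\item Convolution with a direct sum of invertible kernels preserves $\rad$.
\end{itemize}

\subsection{Covers}
\begin{lemma}\label{cover}
Let $\pi\colon\wt\cX\to\cX$ be a cover, let $(U,V)$ be one of the pairs of kernels $(\pi^*,\pi_*)$ and $(\pi_*,\pi^*)$, and put $W=VU$.
\begin{enumerate}
\item We have $U^L\cong U^R\cong V$ and $\one\mid W$.
\item The kernels $\one$, $U$ and $V$ have only scalar endomorphisms. Hence so do their convolutions with invertible kernels.
\item An invertible kernel $D$ has finite order if $D\mid W^2$, or if $ED\cong E$ for some indecomposable $E\mid W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adjoints agree because $\omega_{\wt\cX}\cong\pi^*\omega_\cX$. We have $\pi_*\pi^*=\Delta_*\pi_*\reg$, and $\reg\mid\pi_*\reg$ by the trace. Further, $\pi^*\pi_*=\bigoplus_\cZ q_*p^*$, where $\cZ$ runs through the connected components of $\wt\cX\times_\cX\wt\cX$ and $p,q\colon\cZ\to\wt\cX$ are the projections. One component is the diagonal. This proves (i).

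Let $i$ be a diagonal, the graph of $\pi$, or one of the maps $(p,q)$. Since generic stabilisers are trivial, the finite morphism $i$ is a closed immersion over a dense open part of its image. For vector bundles $B$ and $B'$, a morphism $i_*B\to i_*B'$ is therefore $i_*\reg$-linear generically, hence everywhere. So $\Hom(i_*B,i_*B')=\Hom(B,B')$, which gives (ii).

It also shows that an indecomposable $E\mid W$ is of the form $\Delta_*B$ with $B$ a vector bundle, or of the form $q_*p^*$. In both cases $\one\mid E^RE$, by the trace or by (i). If $ED\cong E$, we get $D\mid E^RED\cong E^RE\mid W^2$. So we may assume $D\mid W^2$, and then $D^k\mid W^{2k}$ for all $k>0$. The tensor powers of $\pi_*\reg$ are sums of bundles associated with the finitely many irreducible representations of the group of a Galois closure of $\pi$. As $(\pi^*\pi_*)^{k+1}=\pi^*(\pi_*\pi^*)^k\pi_*$, only finitely many indecomposables occur in the powers of $W$ in either case. Thus $D$ has finite order.
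\end{proof}

The next lemma is a form of Clifford's theorem.

\begin{lemma}\label{clifford}
Let $\rho\colon\wt\cS\to\cS$ be a cover and let $(u,v)$ be one of the pairs of functors $(\rho^*,\rho_*)$ and $(\rho_*,\rho^*)$. If $N$ is indecomposable and $0\ne I\mid uN$, then $N\mid(vu)^kvI$ for some $k$.
\end{lemma}
\begin{proof}
Let $g$ be a Galois cover and $N$ an indecomposable object on its base. From $N\mid g_*g^*N$ we get $N\mid g_*B_0$ for some indecomposable $B_0\mid g^*N$. Then every indecomposable $B\mid g^*N$ is a translate of $B_0$, and so $N\mid g_*B$.

Let $r=\rho\circ p$ be a Galois closure of $\rho$, with group $\Gamma$. It is a component of a fibre power of $\rho$. So $r_*\reg\mid(\rho_*\reg)^{\otimes k}$ and $p_*\reg\mid\rho^*(\rho_*\reg)^{\otimes k}$ for some $k$.

If $u=\rho^*$, take an indecomposable $B\mid p^*I$. Then $B\mid r^*N$, and hence
\[N\mid r_*B\mid\rho_*(I\otimes p_*\reg)\mid(vu)^kvI.\]
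If $u=\rho_*$, then $r^*I$ is a $\Gamma$-invariant summand of $r^*r_*p^*N=\bigoplus_{\gamma\in\Gamma}\gamma^*p^*N$. So it has an indecomposable summand $B$ in common with $p^*N$, and
\[N\mid p_*B\mid\rho^*I\otimes p_*\reg\mid(vu)^kvI.\qedhere\]
\end{proof}

\subsection{Spherical and $\P^n$-kernels}
A kernel $F$ is \emph{spherical} if its \emph{cotwist} $C$ and its \emph{twist} $K[1]$ are invertible. By \cite[Thm.\ 5.1]{AL1}, this is equivalent to the definition in \cite{KS}, which asks that $C$ and the natural map $F^R\to CF^L$ be invertible.

Put $R=F^R$ and $L=F^L$, and let $M=RF$ be the monad, with multiplication $m=R\eps F$. For $x\colon A\to M$ and $y\colon B\to M$ we write $x\cdot y$ for the composition $AB\to MM\to M$. We denote the adjoints of $x$ by
\[x^\flat=\eps F\circ Fx\colon FA\to F,\qquad x^\sharp=R\eps\circ xR\colon AR\to R.\]
Then $(x\cdot y)^\flat=y^\flat\circ x^\flat B$, and $x^\sharp F$ is left multiplication by $x$.

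\begin{definition}
Let $n\ge1$. We call $F$ a \emph{$\P^n$-kernel} if there are an invertible kernel $D$, the \emph{cotwist}, and a morphism $h\colon D\to M$, the \emph{generator}, such that
\begin{itemize}
\item[(P1)] $(\eta,h,h^2,\dots,h^n)\colon\one\oplus D\oplus\dots\oplus D^n\to M$ is an isomorphism,
\item[(P2)] $R\cong D^nL$.
\end{itemize}
Its \emph{twist} $T$ is the convolution of the complex
\begin{equation}\label{complex}
FDR\xrightarrow{\ h^\flat R-Fh^\sharp\ }FR\xrightarrow{\ \eps\ }\one.
\end{equation}
\end{definition}
The convolution is unique up to isomorphism by \cite{AL2}, and $T$ is invertible by \cite{Add}; see also \cite{AL3}.

\begin{lemma}\label{psi}
Assume \textup{(P1)}. Let $\alpha\colon M\to D^n$ be the last projection and $\psi\colon R\to D^nL$ its adjoint. Then $\psi F$ is an isomorphism. If \textup{(P2)} holds, so is $\psi$.
\end{lemma}
\begin{proof}
By (\ref{adj}), for every $A$ we have
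\[\Hom(A,D^nLF)\cong\Hom(AM,D^n)\cong\textstyle\bigoplus_{j=0}^n\Hom(AD^j,D^n).\]
For $y\colon A\to M$, this sends $\psi F\circ y$ to $(\alpha\circ(y\cdot h^j))_j$. Write $y=\sum h^i\circ y_i$ with $y_i\colon A\to D^i$. Then $\alpha\circ(y\cdot h^j)$ is $y_{n-j}D^j$ plus terms which involve only the $y_i$ with $i>n-j$. So $y\mapsto\psi F\circ y$ is bijective, and $\psi F$ is an isomorphism. Under (P2) we can regard $\psi$ as an endomorphism of $R$ and apply (\ref{inj}).
\end{proof}

\begin{remark}
Our definition is equivalent to \cite[Def.\ 3.13]{KS}. There one asks that $\psi$ be invertible, and that left multiplication by $h$ be triangular for some decomposition $M\cong\bigoplus D^i$. Lemma \ref{psi} gives one implication. Conversely, let $x\colon\one\to M$ be the first summand of such a decomposition. Triangularity says that $(h^i\cdot x)_{0\le i\le n}$ is an isomorphism. So right multiplication by $x$ is a split epimorphism $M\to M$, hence invertible, and (P1) follows.
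\end{remark}

\section{Lifts of functors along covers}\label{lifts}
\subsection{Lifts of adjunctions}
Fix covers $\pi$ and $\pi'$. To treat lift and descent together, let $(U,V,U',V')$ be either $(\pi^*,\pi_*,\pi'^*,\pi'_*)$ or $(\pi_*,\pi^*,\pi'_*,\pi'^*)$.

\begin{definition}
A kernel $G$ is a \emph{companion} of $F$ if $GU\cong U'F$ and $V'G\cong FV$.
\end{definition}

A companion is a lift in the first case and a descent in the second. Exchanging the two cases exchanges the roles of $F$ and $G$. Taking right adjoints gives
\begin{equation}\label{adjcomp}
G^RU'\cong UF^R,\qquad VG^R\cong F^RV',
\end{equation}
and likewise for left adjoints. So adjoints and convolutions of companions are companions. By Lemma \ref{cover}(i), convolution on either side with $U$, $V$, $U'$ or $V'$ detects zero objects, isomorphisms, split monomorphisms and split epimorphisms.

The definition imposes no compatibility between the two isomorphisms. It turns out that generic ones are compatible enough. We write $M=F^RF$ and $N=G^RG$.

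\begin{lemma}\label{generic}
Let $G$ be a companion of $F$. Then there are isomorphisms $c\colon UM\to NU$ and $c'\colon GG^RU'\to U'FF^R$ such that
\[c\circ U\eta_F=\eta_GU,\qquad c\circ Um_F=m_GU\circ Nc\circ cM,\qquad U'\eps_F\circ c'=\eps_GU'.\]
\end{lemma}
\begin{proof}
The adjunctions give a linear isomorphism
\[\Hom(GU,U'F)\cong\Hom(UF^R,G^RU').\]
It sends $a$ to its mate $b$, which is characterised by either of the equations
\begin{equation}\label{mates}
G^Ra\circ\eta_GU=bF\circ U\eta_F,\qquad\eps_GU'\circ Gb=U'\eps_F\circ aF^R.
\end{equation}
In both vector spaces the isomorphisms form a Zariski open subset. These subsets are non-empty, the second by (\ref{adjcomp}). So we can choose $a$ such that both $a$ and $b$ are isomorphisms.

Put $c=(G^Ra)^{-1}\circ bF$ and $c'=aF^R\circ(Gb)^{-1}$. The first and third assertions are (\ref{mates}). By the second equation of (\ref{mates}), the adjoint $\hat c\colon GUM\to GU$ of $c$ equals $a^{-1}\circ U'\eps_FF\circ aM$. This is the right action of $M$ on $U'F$, transported by $a$. Its associativity reads $\hat c\circ GUm_F=\hat c\circ\hat cM$, and this is the adjoint of the second assertion.
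\end{proof}

\begin{prop}\label{spherical}
Let $G$ be a companion of $F$. Then $C_G$ and $K_G$ are companions of $C_F$ and $K_F$. If $F$ is fully faithful, invertible or spherical, or if its unit or its counit splits, then the same holds for $G$.
\end{prop}
\begin{proof}
Taking cones in Lemma \ref{generic} gives $C_GU\cong UC_F$ and $K_GU'\cong U'K_F$. Exchanging $F$ and $G$ gives $C_FV\cong VC_G$ and $K_FV'\cong V'K_G$. A companion of zero is zero, which settles the fully faithful and the invertible case. Applying the invertible case to $C_F$ and $K_F$ settles the spherical one. Finally, $\eta_GU$ is isomorphic to $U\eta_F$ and $\eps_GU'$ to $U'\eps_F$, which gives the claim on splittings.
\end{proof}

\subsection{Lifts of $\P^n$-functors}
The cotwist of a $\P^n$-kernel is not the cone of a canonical morphism. So we first have to show that it has a companion at all.

\begin{theorem}\label{Plift}
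Let $F$ be a $\P^n$-kernel whose cotwist $D$ has infinite order. Then every companion $G$ of $F$ is a $\P^n$-kernel, with a cotwist which is a companion of $D$ and has infinite order.
\end{theorem}
\begin{proof}
Put $W=VU$. Since $N$ is a companion of $M$, we have $MW\cong VNU\cong WM$. Taking right adjoints gives $M^RW\cong WM^R$.

\emph{Step 1: $DW\cong WD$.} We work in the split Grothendieck ring of kernels, which has the indecomposables as a basis. Let $d$ and $w$ be the classes of $D$ and $W$. Let $\Lambda$ be spanned by the classes of the $D^aED^b$, with $a,b\in\Z$ and $E\mid W$ indecomposable. This is a bimodule over $\Z[d^{\pm1}]$, and it is free as a right module by Lemma \ref{cover}(iii).

Suppose that $f,g\in\Z[d^{\pm1}]$, that $g\neq0$, and that $g$ and $fg$ commute with $w$. Then $(fw-wf)g=0$ in $\Lambda$, so $f$ commutes with $w$. Now the classes $s=1+d+\dots+d^n$ of $M$ and $d^{-n}s$ of $M^R$ commute with $w$. Hence so does $d^n$. The identity
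\[d\,(s-d^n)=s-1\]
then shows that $d$ commutes with $w$.

\emph{Step 2: $N\cong\bigoplus_{i=0}^nN_i$ with $N_i$ a companion of $D^i$.} Let $N'\mid N$ be indecomposable. By Lemma \ref{cover}(ii) there are non-empty sets $I,J\subset\{0,\dots,n\}$ with
\[N'U\cong\textstyle\bigoplus_{i\in I}UD^i,\qquad VN'\cong\bigoplus_{j\in J}D^jV.\]
Computing $VN'U$ in both ways and using Step 1 gives $w\sum_Id^i=w\sum_Jd^j$, so $I=J$. From $N'\mid N'UV$ we get $N'\mid UD^iV$ for some $i\in I$. For every $j\in I$ it follows that
\[D^j\mid WD^j\mid VN'U\mid WD^iW\cong W^2D^i.\]
By Lemma \ref{cover}(iii), $D^{j-i}$ has finite order, so $j=i$. Thus $N'$ is a companion of $D^i$.

The $UD^i$ with $i\in\Z$ are pairwise non-isomorphic, because the $wd^i$ are distinct. So each $i\in\{0,\dots,n\}$ occurs exactly once. By Proposition \ref{spherical} the $N_i$ are invertible. We put $E=N_1$. It has infinite order, since $E^iU\cong UD^i$.

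\emph{Step 3: the inclusion $g\colon E\to N$ satisfies \textup{(P1)}.} Let $c$ be as in Lemma \ref{generic}. The morphism $c^{-1}\circ gU\colon EU\to UM\cong\bigoplus UD^i$ is a split monomorphism. Its components with $i\ne1$ are radical, so its component $\gamma\colon EU\to UD$ is an isomorphism, and
\[gU\equiv c\circ Uh\circ\gamma.\]
Define isomorphisms $\gamma_i\colon E^iU\to UD^i$ by $\gamma_0=\id$ and $\gamma_{i+1}=\gamma_iD\circ E^i\gamma$. We claim that $g^iU\equiv c\circ Uh^i\circ\gamma_i$ for all $i\ge0$. For $i=0$ this is part of Lemma \ref{generic}. Convolution with $N$ and with $D$ preserves the radical, so by induction
\begin{align*}
g^{i+1}U&=m_GU\circ NgU\circ g^iEU\\
&\equiv m_GU\circ Nc\circ NUh\circ g^iUD\circ E^i\gamma\\
&\equiv m_GU\circ Nc\circ cM\circ UMh\circ Uh^iD\circ\gamma_{i+1}\\
&=c\circ Uh^{i+1}\circ\gamma_{i+1}.
\end{align*}
Hence $(\eta_G,g,\dots,g^n)U$ is congruent to an isomorphism. It is therefore an isomorphism, and so is $(\eta_G,g,\dots,g^n)$.

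\emph{Step 4: \textup{(P2)} holds.} Let $\psi\colon G^R\to E^nG^L$ be the morphism of Lemma \ref{psi}, so that $\psi G$ is invertible. We have
\[G^RU'\cong UF^R\cong UD^nF^L\cong E^nUF^L\cong E^nG^LU'.\]
So we can regard $\psi U'$ as an endomorphism of $UF^R$. The morphism $\psi U'F$ is invertible, being isomorphic to $\psi GU$. By (\ref{inj}), $\psi U'$ is invertible, and hence so is $\psi$.
\end{proof}

\subsection{Lifts of twists}
The generators $g$ and $h$ above match only modulo the radical, so we cannot compare the complexes (\ref{complex}) directly. We regard the twist instead as a second syzygy of $\one$, in the spirit of \cite{Gr}, and apply Schanuel's lemma.

\begin{definition}
A \emph{twist triangle} for a kernel $F$ is an exact triangle
\[T[-2]\to FAR\xrightarrow{p}K\]
in which $A$ is any kernel, $T$ is invertible and $pF$ is a split epimorphism.
\end{definition}

\begin{lemma}\label{triangle}
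The twist $T$ of a $\P^n$-kernel sits in a twist triangle with $A=D$, and $TF\cong FD^{n+1}[2]$. The twist of a non-split $\P^n$-kernel in the sense of \cite{AL3} also sits in a twist triangle.
\end{lemma}
\begin{proof}
In both cases $T$ is a convolution of a complex $FDR\xrightarrow{\delta}FR\to\one$. So $T[-2]$ is the fibre of a lift $p\colon FDR\to K$ of $\delta$. The composition $KF\to FM\to FC$ is invertible, because $\eps F\circ F\eta=\id$. It thus suffices to show that $FDM\xrightarrow{\delta F}FM\to FC$ is a split epimorphism.

In the non-split case, the monad condition of \cite{AL3} says that this map becomes an isomorphism after precomposition with a certain morphism $FDQ_{n-1}\to FDM$. In the split case, its restriction to $\bigoplus_{i<n}FDD^i$ is a triangular map to $FC\cong\bigoplus_{i=1}^nFD^i$ with $-\id$ on the diagonal. Finally, $TF[-2]\oplus FC\cong FDM$ gives the formula for $TF$.
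\end{proof}

\begin{lemma}\label{schanuel}
For every twist triangle we have
\begin{equation}\label{sch}
T[-2]\oplus KFR\cong K^2\oplus FAR.
\end{equation}
If $\eps$ does not split, then $T$ is not a summand of any kernel of the form $BR$, and $K^2\cong T[-2]\oplus I$ with $I\mid FMR$.
\end{lemma}
\begin{proof}
If $q$ is a morphism such that $qF$ is a split epimorphism, then by (\ref{adj}) every morphism from a kernel $BR$ to the target of $q$ factors through $q$. This applies to $p$ and to $K\eps\colon KFR\to K$, so each factors through the other. Hence the fibre of $(p,K\eps)\colon FAR\oplus KFR\to K$ is isomorphic to both sides of (\ref{sch}).

If $T\mid BR$, there is a split epimorphism $T^{-1}BR\to\one$. It factors through $\eps$, so $\eps$ splits. The last claim follows from (\ref{sch}), since $T$ is indecomposable and $KF\mid FM$.
\end{proof}

\begin{prop}\label{twist}
Let $F$ have a twist triangle with twist $T$, and assume that $\eps_F$ does not split. If $F$ has a companion $G$, then $T$ has an invertible companion $T'$. Every twist triangle for $G$ has twist $T'$.
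\end{prop}
\begin{proof}
Call a kernel \emph{induced} if it is a summand of some $F_1BF_2^R$ with $F_1,F_2\in\{F,G\}$. By the definition of a companion and by (\ref{adjcomp}), convolution with $U'$ or $V'$ on either side preserves induced kernels. By Lemma \ref{schanuel}, $\Omega=T[-2]$ is not induced, and $K_F^2\cong\Omega\oplus I$ with $I$ induced. By Proposition \ref{spherical},
\[K_G^2U'\cong U'\Omega\oplus U'I,\qquad V'K_G^2\cong\Omega V'\oplus IV'.\]
The kernels $U'\Omega$ and $\Omega V'$ are indecomposable. Write $K_G^2=\Omega'\oplus I'$, where $\Omega'$ is indecomposable and $U'\Omega\mid\Omega'U'$. Then $I'\mid I'U'V'\mid U'IV'$, so $I'$ is induced. On the other hand $\Omega\mid V'\Omega'U'$, so $\Omega'$ is not induced.

By Lemma \ref{clifford}, applied to $\pi'\times\id$ and $\id\times\pi'$, neither $\Omega'U'$ nor $V'\Omega'$ has a non-zero induced summand. Therefore $\Omega'U'\cong U'\Omega$ and $V'\Omega'\cong\Omega V'$. So $T'=\Omega'[2]$ is a companion of $T$.

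By Proposition \ref{spherical}, $T'$ is invertible and $\eps_G$ does not split. If $T''$ is the twist of a twist triangle for $G$, then $T''[-2]$ is a non-induced indecomposable summand of $K_G^2$ by Lemma \ref{schanuel}. Hence $T''\cong T'$.
\end{proof}

\section{Cotwists of finite order}\label{finite}
\subsection{A trace argument}
For a kernel $G\colon\cX\to\cY$ put
\[\Theta G=G\otimes(\omega_\cX^{-1}\boxtimes\omega_\cY)[\dim\cY-\dim\cX]\cong(G^R)^R.\]
We call $f\colon G\to\Theta G$ \emph{nilpotent} if $\Theta^{k-1}f\circ\dots\circ\Theta f\circ f=0$ for some $k$. For fully faithful functors between varieties, the inequality in the next lemma is due to Olander \cite{Ol}.

\begin{lemma}\label{trace}
Let $u\colon G\to F$ be a morphism of kernels $\cX\to\cY$ whose adjoint $\one\to G^RF$ is a split monomorphism. Then $\dim\cX\le\dim\cY$. If equality holds, there is a morphism $v\colon F\to\Theta G$ such that $v\circ u$ is not nilpotent.
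\end{lemma}
\begin{proof}
Let $S$ denote the Serre functors of the categories of kernels, with traces $\Tr\colon\Hom(A,SA)\to\C$. Put $\Sigma=S^{-1}\one=\Delta_*\omega_\cX^{-2}[-2\dim\cX]$, so that $\Theta G=S(G\Sigma)$. By Serre duality there is a non-zero morphism $s\colon\Sigma\to\one$. For $f\colon G\to\Theta G$ define
\[\tau(f)=\Tr(f\circ Gs).\]
For $a\colon G\to G'$ and $b\colon G'\to\Theta G$ we have $a\circ Gs=G's\circ a\Sigma$. The naturality of Serre duality therefore gives
\begin{equation}\label{cyc}
\tau(b\circ a)=\tau(\Theta a\circ b).
\end{equation}
The adjoint of $u\circ Gs$ is the composition $\Sigma\to\one\to G^RF$, which is non-zero. By Serre duality there is a $v$ with $\tau(v\circ u)\ne0$. So it suffices to show that $\tau(f)=0$ in two cases: when $\dim\cX>\dim\cY$, and when the dimensions agree and $f$ is nilpotent.

Let $\cH=\cH^j(G)$ be the highest non-zero cohomology sheaf. Let $\cH'\subset\cH$ be zero in the first case and the image of $\cH^j(\Theta^{-1}f)$ in the second. Let $\iota\colon G'\to G$ be the fibre of $G\to(\cH/\cH')[-j]$. The composition $G\xrightarrow{f}\Theta G\to\Theta(\cH/\cH')[-j]$ vanishes, because its target lies in degrees $\ge j$ and it is zero on $\cH^j$. So $f=\Theta\iota\circ b$ for some $b\colon G\to\Theta G'$. By (\ref{cyc}), the morphism $f'=b\circ\iota$ satisfies $\tau(f')=\tau(f)$.

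The cohomology of $G'$ is that of $G$ with $\cH$ replaced by $\cH'$. In the second case, $f'$ is again nilpotent and $\cH^j(f')$ is the restriction of $\cH^j(f)$. So in either case finitely many repetitions remove the cohomology in degree $j$. By induction on the number of cohomology sheaves we arrive at $G=0$, where $\tau$ vanishes.
\end{proof}

\begin{cor}\label{nonsplit}
Let $F\colon\cX\to\cY$ be a $\P^n$-kernel, split or not. Assume that its counit does not split, which is always the case if $\dim\cX<\dim\cY$. If $F$ has a lift or a descent along some covers, then its twist lifts or descends, respectively, to an autoequivalence.
\end{cor}
\begin{proof}
A section of the counit is a split monomorphism $\one\to FR\cong L^RR$. Lemma \ref{trace}, applied to its adjoint $L\to R$, then gives $\dim\cY\le\dim\cX$. The rest is Lemma \ref{triangle} and Proposition \ref{twist}.
\end{proof}

\subsection{The classification}
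\begin{theorem}\label{cyclic}
For a $\P^n$-kernel $F\colon\cX\to\cY$ with cotwist $D$ and twist $T$, the following are equivalent.
\begin{enumerate}
\item $D$ has finite order.
\item The counit $\eps$ splits.
\item $T\cong\one[2]$.
\end{enumerate}
In this case there are an isomorphism $\phi\colon D^{n+1}\to\one$ with $D\phi=\phi D$ and a generator $h$ with $h^{n+1}=\eta\circ\phi$. The pair $(D,\phi)$ defines an action of $\Z/(n+1)\Z$ on $\Db(\cX)$, and there is an equivalence $\Db(\cY)\cong\Db(\cX)^{\Z/(n+1)\Z}$ which identifies $F$ with the inflation functor.
\end{theorem}
\begin{proof}
Assume first that $D$ has finite order $r$. Fix associative identifications $D^iD^j=D^{i+j}$ for $i,j\in\Z$. We study the graded algebra and the graded ideal
\[A=\textstyle\bigoplus_{i\in\Z}\Hom(D^i,M),\qquad\fr=\bigoplus_{i\in\Z}\rad(D^i,M).\]

\emph{Step 1: a homogeneous element which generates a nilpotent ideal lies in $\fr$.} By (P2) we have $\Theta(FD^i)\cong FD^{i-n}$. In particular $\Theta^rF\cong F$, so $\dim\cX=\dim\cY$. Let $x\in A_i$ generate a nilpotent ideal. Every endomorphism of $F$ which factors through $x^\flat$ is of the form $(y\cdot x)^\flat$, hence nilpotent. So $x^\flat$ is radical.

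The additive category generated by the summands of the $FD^j$ is stable under $\Theta$ and has finitely many indecomposables. Its radical is nilpotent, so $v\circ x^\flat$ is nilpotent for every $v\colon F\to\Theta(FD^i)$. By Lemma \ref{trace}, $D^{-i}x\colon\one\to(FD^i)^RF$ is not a split monomorphism. Thus $x\in\fr$.

\emph{Step 2: a central element.} Embed $B=\bigoplus\Hom(D^i,\one)$ into $A$ by $\eta$. By (P1) we have $A=\bigoplus_{j=0}^nh^jB$. For homogeneous $b\in B$,
\begin{equation}\label{hb}
h^j\cdot b=h^j\circ D^jb,\qquad b\cdot h^j=h^j\circ bD^j.
\end{equation}
Hence $hB=Bh$ and $hA=Ah$. Choose an isomorphism $z\colon D^r\to\one$. Then $B_{ra}=\C z^a$ for $a\in\Z$, and all other $B_i$ lie in $\fr$.

We have $Dz=\zeta\,zD$ for some $\zeta\in\C^*$. So $h\cdot z=\zeta\,z\cdot h$, and $b\cdot z=\zeta^iz\cdot b$ for $b\in B_i$. Taking $b=z$ shows that $\zeta^r=1$. Let $k$ be the order of $\zeta$, and put $\ell=rk$ and $\phi=z^k$. Then $D\phi=\phi D$, and $\phi$ is central in $A$. The equation $\phi\cdot b=b\cdot\phi$ means that $D^\ell b=bD^\ell$, so $h^\ell$ is central by (\ref{hb}). We obtain a central element $t=h^\ell\phi^{-1}$ of $A$, lying in the finite-dimensional algebra $A_0$.

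\emph{Step 3: a summand of $F$.} If $t$ were nilpotent, then $hA=Ah$ would be a nilpotent ideal. Step 1 would give $h\in\fr$, contradicting (P1). So $\C[t]$ has a primitive idempotent $e$ such that $et$ is a unit of the local algebra $e\C[t]$. Choose $v\in e\C[t]$ with $v^\ell t=e$ and put $h_1=vh$. Then
\[h_1^\ell=e\phi.\]
By Step 1 the maximal ideal of $e\C[t]$ lies in $\fr$. So $h_1$ is a non-zero scalar multiple of $eh$ modulo $\fr$.

The idempotent $e$ gives a decomposition $F=F_1\oplus F_2$, where $F_1\ne0$ is its image. As $e$ is central, $\Hom(D^i,F_1^RF_2)=eA_i(1-e)=0$ for all $i$. Since $F_1^RF_2\mid M$, this forces $F_1^RF_2=0$. Put $R_1=F_1^R$ and $M_1=R_1F_1$, so that $eA=\bigoplus\Hom(D^i,M_1)$.

The algebra $eA/e\fr$ is non-zero. It is spanned by the units $h_1^jz^a$ with $0\le j<\ell$ and $a\in\Z$, where $h_1^0=e$. In each degree there are $k$ of them, with consecutive values of $a$. They are eigenvectors for conjugation by $h_1$ with distinct eigenvalues, so they form a basis. This says that
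\begin{equation}\label{block}
(h_1^j)_j\colon\textstyle\bigoplus_{j=0}^{\ell-1}D^j\to M_1
\end{equation}
induces a bijection on $\Hom(D^i,-)/\rad$ for every $i$. Hence it is an isomorphism.

\emph{Step 4: $F=F_1$, and the counit splits.} Let $\eps_1$ be the counit of $F_1$. The maps $h_1^\flat\colon F_1D\to F_1$ and $h_1^\sharp\colon DR_1\to R_1$ are invertible. The automorphism
\[g=F_1h_1^\sharp\circ(h_1^\flat R_1)^{-1}\]
of $F_1R_1$ satisfies $\eps_1\circ g=\eps_1$. By (\ref{block}) we have $F_1R_1F_1\cong\bigoplus_{j<\ell}F_1D^j$, and $\eps_1F_1$ maps each summand isomorphically to $F_1$. Moreover $gF_1\circ F_1h_1^j\circ h_1^\flat D^j=F_1h_1^{j+1}$, so $gF_1$ carries the summand with index $j$ to the one with index $j+1$ modulo $\ell$.

We can therefore identify $F_1R_1F_1$ with $F_1^{\oplus\ell}$ in such a way that $\eps_1F_1$ is the sum and $gF_1$ the cyclic permutation. By (\ref{inj}), $g^\ell=\id$. Let $Z\mid F_1R_1$ be the image of the projector $\frac1\ell\sum_jg^j$. Then $\eps_1$ induces an isomorphism $ZF_1\to F_1$. So $Z\ne0$, and the cone $Z'$ of $Z\to\one$ satisfies $Z'F_1=0$.

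We have $\Theta F_1\mid FD^{-n}$ and
\[\Hom(F_2D^{-n},\Theta F_1)\cong\Hom(D^{-n},(F_1^RF_2)^R)=0.\]
Hence $\Theta F_1\mid F_1D^{-n}$, and $Z'\,\Theta F_1=0$. As $R_1\cong(\Theta F_1)^L$, formula (\ref{adj}) gives $\Hom(Z',F_1R_1[1])=0$. So the connecting map $Z'\to Z[1]$ vanishes and $\one\cong Z\oplus Z'$. Since $\one$ is indecomposable, $Z'=0$. Thus $\eps_1$ splits, and $F_2\mid F_1R_1F_2=0$.

This proves (i)$\Rightarrow$(ii). Counting summands in (\ref{block}) gives $\ell=n+1$, so $h_1$ is a generator of the required form. Consequently $M$ is the monad of the action defined by $(D,\phi)$, whose modules are the equivariant objects; see \cite{El}. An adjunction between idempotent complete categories whose counit has a section is monadic \cite[Cor.\ 3.6]{Ch}. This gives the asserted equivalence.

\emph{Step 5: the other implications.} Under (i) we have shown that $FD\cong F$ and $FR\cong K\oplus\one$. So (\ref{sch}) reads $T[-2]\oplus K^2\oplus K\cong K^2\oplus K\oplus\one$, which is (iii). Under (iii), Lemma \ref{triangle} gives $FD^{n+1}\cong F$. Then all powers of $D^{n+1}$ are summands of $M$, which gives (i).

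Finally, assume that $\sigma$ is a section of $\eps$ and that $D$ has infinite order. The map $R\sigma F\colon M\to MM$ is a section of $m$ and is $M$-linear on both sides. So $x=R\sigma F\circ\eta\colon\one\to MM$ satisfies
\[m\circ x=\eta,\qquad mM\circ hMM\circ Dx=R\sigma F\circ h=Mm\circ MMh\circ xD.\]
The kernel $\one$ occurs only once in $MM\cong\bigoplus D^iD^j$. Hence $x$ is congruent to the inclusion of $D^0D^0$. The second equation then says that the inclusions of $D^1D^0$ and $D^0D^1$ are congruent, which is absurd. So (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{spherical}. By Theorem \ref{cyclic}, the $\P^n$-kernels in (ii) are those whose cotwist has infinite order, and their counits do not split. So (ii) follows from Theorem \ref{Plift}, Lemma \ref{triangle} and Proposition \ref{twist}. Part (iii) is Theorem \ref{cyclic} together with Example \ref{dihedral} below.
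\end{proof}

\section{Applications}\label{applications}
\subsection{Examples}
Condition (\ref{KScond}) already fails for very simple spherical functors. Restriction from $\P^d$ to a hyperplane, with $d\ge2$, has cotwist $C=\Delta_*\reg(-1)[1]$. By the Hochschild--Kostant--Rosenberg isomorphism, $\Hom(\one,C)\cong\Ho^0(T_{\P^d}(-1))\ne0$.

A $\P^1$-kernel is the same as a spherical kernel with split unit. So by Proposition \ref{spherical} all companions of $\P^1$-kernels are $\P^1$-kernels. For $n\ge2$, the exception in Theorem \ref{main}(ii) is needed.

\begin{example}\label{dihedral}
Let $n\ge2$ and let $\Gamma$ be the dihedral group of order $2(n+1)$, with rotation subgroup $\Gamma_0$ and a reflection $s$. By the Godeaux--Serre construction, $\Gamma$ acts freely on some smooth projective variety $\wt Y$. The quotient maps
\[\wt q\colon\wt Y\to\wt X=\wt Y/\Gamma_0,\qquad q\colon Y=\wt Y/\langle s\rangle\to X=\wt Y/\Gamma\]
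form a cartesian square with the double covers $\pi\colon\wt X\to X$ and $\pi'\colon\wt Y\to Y$. So $\wt q^{\,*}$ is a lift of $q^*$, and its kernel is linearised by $s$.

As an algebra, $\wt q_*\reg=\bigoplus_{i=0}^n\cL^i$ for a line bundle $\cL$ of order $n+1$. Moreover $\cL^n\otimes\wt q_*(-)\cong\wt q_*$. Hence $\wt q^{\,*}$ is a $\P^n$-kernel with cotwist $\Delta_*\cL$, and it satisfies (\ref{KScond}).

If $F$ is any descent, then $\pi'^*F\cong\pi'^*q^*$ is indecomposable and $F\mid\pi'_*\pi'^*q^*$. So $F$ is $q^*$ followed by the tensor product with a line bundle, and $F^RF\cong\Delta_*q_*\reg$. The permutation representation on $\Gamma/\langle s\rangle$ has an irreducible summand of dimension two. Thus $q_*\reg$ has a simple summand of rank two. So $F^RF$ is not a sum of invertible kernels, and $F$ is not a $\P^k$-kernel for any $k$.
\end{example}

\begin{remark}\label{correction}
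The proof of \cite[Prop.\ 3.15]{KS} tacitly uses that the cotwist is invariant under the group, whereas $s^*\cL\cong\cL^{-1}$ above. By Theorem \ref{cyclic}, a cotwist satisfying (\ref{KScond}) has either infinite order or order $n+1$. Theorem \ref{Plift} shows that only the second case is affected.
\end{remark}

\begin{example}
Lifts can fail as well. Let $X$ be an elliptic curve and $\sigma$ the translation by a point $a$ of order two. Choose a line bundle $\cL$ on $X$ whose norm to $X/\sigma$ is the line bundle of order two defining this double cover. Then $\cL\otimes\sigma^*\cL$ has a trivialisation which changes sign when $\sigma$ exchanges the factors. So $D=\cL\otimes\sigma^*(-)$ admits an isomorphism $z\colon D^2\to\one$ with $Dz=-zD$.

Put $F=\one\oplus D$ and let $h^\flat\colon D\oplus D^2\to\one\oplus D$ have the components $\id_D$ and $z$. It is invertible, and $(h^2)^\flat=\operatorname{diag}(1,-1)\circ Fz$. As $\End(F)=\C^2$, this gives (P1) with $n=3$. Condition (P2) is clear, so $F$ is a $\P^3$-kernel.

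Let $\pi\colon\wt X\to X$ be an isogeny of degree three and $\wt\sigma$ the translation by a point of order six over $a$. With $\wt D=\pi^*\cL\otimes\wt\sigma^*(-)$, the kernel $\one\oplus\wt D$ is a lift of $F$. Its monad is $\one^{\oplus2}\oplus\wt D\oplus\wt D^{-1}$. If it were a $\P$-kernel, its cotwist would have finite order, dividing $4$ by Theorem \ref{cyclic}, and hence order two. This would force $\wt D\cong\wt D^{-1}$, but the two kernels have different supports.
\end{example}

\subsection{Galois covers}
Let now $\pi$ and $\pi'$ be Galois with arbitrary groups $H$ and $H'$, and let $\mu\colon H\to H'$ be an isomorphism. Let $\cZ_\mu$ be the quotient stack of $\wt\cX\times\wt\cY$ by the graph of $\mu$, with its projection $\rho\colon\cZ_\mu\to\cX\times\cY$.

A kernel on $\wt\cX\times\wt\cY$ is \emph{$\mu$-linearisable} if it is a pull-back from $\cZ_\mu$. It is \emph{$\mu$-invariant} if the graph of $\mu$ fixes its isomorphism class. For abelian groups, the kernels on $\cX\times\cY$ lifted in \cite[Prop.\ 4.3]{KS} are the push-forwards along $\rho$. The next statement is thus the criterion of \cite{KS} for all groups and without (\ref{KScond}).

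\begin{prop}\label{galois}
Let $\cP\in\Db(\cZ_\mu)$. Then its pull-back $P$ to $\wt\cX\times\wt\cY$ is a lift of $Q=\rho_*\cP$. If one of $P$ and $Q$ is fully faithful, invertible, spherical, or a $\P^n$-kernel whose twist is not $[2]$, then so is the other.
\end{prop}
\begin{proof}
The base change of $\cZ_\mu$ along either $\pi\times\id$ or $\id\times\pi'$ is $\wt\cX\times\wt\cY$. Hence $(\pi\times\id)^*Q\cong(\id\times\pi')_*P$ and $(\id\times\pi')^*Q\cong(\pi\times\id)_*P$. These are the isomorphisms $Q\pi_*\cong\pi'_*P$ and $\pi'^*Q\cong P\pi^*$. Now apply Theorem \ref{main}.
\end{proof}

In \cite{KS}, condition (\ref{KScond}) also serves to make the kernel simple, so that Ploog's obstruction class \cite[Lem.\ 1]{Pl} applies. The usual argument from Clifford theory removes this restriction and gives the exact class of groups.

\begin{prop}\label{invariant}
If all abelian subgroups of $H$ are cyclic, then every $\mu$-invariant kernel is $\mu$-linearisable, and hence descends. For every other finite group $H$ there is an $H$-cover $\wt X\to X$ of varieties with an $\id_H$-invariant kernel on $\wt X\times\wt X$ which has no descent.
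\end{prop}
\begin{proof}
An invariant kernel is a sum of full orbits of indecomposables. By inflation from subgroups, it suffices to linearise an indecomposable $E$ over the stabiliser $H_0$ of its isomorphism class. The pairs $(g,E\cong g^*E)$ form an extension of $H_0$ by $\Aut(E)$, and we need a splitting.

Let $J$ be the radical of $\End(E)$. The subgroups $1+J^i$ filter $\Aut(E)$. The first quotient is $\C^*$ with the trivial action, and the others are the vector spaces $J^i/J^{i+1}$, on which $\Ho^2(H_0,-)$ vanishes. The Sylow subgroups of $H_0$ are cyclic or generalised quaternion, and these have trivial Schur multiplier. So $\Ho^2(H_0,\C^*)=0$, and the extension can be split step by step.

Otherwise $H$ contains a subgroup $H_0\cong(\Z/p\Z)^2$. It acts on $\P^{p-1}$ by the Heisenberg representation, which does not lift to a linear one. Let $H$ act freely on a smooth projective variety $Z$, and by coinduction on $\prod_{H/H_0}\P^{p-1}$. Let $\wt X$ be the product of the two, and let $\cL_j$ be the pull-backs of $\reg(1)$ from the factors $\P^{p-1}$.

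The bundle $B=\bigoplus\cL_j$ is invariant. Since $\Hom(\cL_i,\cL_j)=0$ for $i\ne j$, a linearisation of $B$ would give an $H_0$-linearisation of the $\cL_j$ belonging to the trivial coset. Its global sections would lift the Heisenberg representation. So $B$ is not a pull-back from $X=\wt X/H$. The invariant kernel $\Delta_*B$ sends $\pi^*\reg_X$ to $B$, and therefore has no descent.
\end{proof}

\appendix
\section{Necessity of linearisations}
For fully faithful functors and abelian groups, a converse of Proposition \ref{galois} is given in \cite[Prop.\ A.1]{KS}. We extend it to $\P^n$-functors and to all groups.

\begin{prop}\label{necessary}
Let $P$ be a lift of $Q$ along Galois covers with groups $H$ and $H'$. Assume that $P$ or $Q$ is fully faithful, or a $\P^n$-kernel whose twist is not $[2]$. Then $P$ and $Q$ arise as in Proposition \ref{galois} from an isomorphism $\mu\colon H\to H'$ and an object $\cP\in\Db(\cZ_\mu)$.
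\end{prop}
\begin{proof}
By Theorems \ref{main} and \ref{cyclic}, $M=P^RP$ is the sum of $\one$ and of invertible kernels of infinite order. So every $x\in\Hom(\one,M)\cong\End(P)$ is congruent to $\lambda\eta$ for a scalar $\lambda$. If $\lambda\ne0$, multiplication by $x$ is an automorphism of $M$, and $x$ is a unit. Hence $\End(P)$ is local and $P$ is indecomposable. If $g\in H$ satisfies $Pg_*\cong P$, then $g_*\mid M$. As $g_*$ has finite order, $g_*\cong\one$, and so $g=1$.

The object $N=(\pi\times\pi')^*Q=\pi'^*Q\pi_*$ has the two decompositions
\[N\cong P\pi^*\pi_*\cong\textstyle\bigoplus_{g\in H}(g,1)^*P,\qquad N\cong\pi'^*\pi'_*P\cong\bigoplus_{g'\in H'}(1,g')^*P.\]
The summands of the first are pairwise non-isomorphic. So both $H$ and $H'$ act simply transitively on their isomorphism classes. The stabiliser $\Gamma\subset H\times H'$ of the class of $P$ is therefore the graph of an isomorphism $\mu$.

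Since $P$ occurs only once in $N$, the projection to $P$ is a $\Gamma$-invariant idempotent of $\End(N)/\rad$. Taking invariants is exact and the radical is nilpotent, so it lifts to an idempotent of $\End(N)^\Gamma=\End(\rho^*Q)$. Its image $\cP$ pulls back to $P$.

The inclusion $\cP\to\rho^*Q$ has an adjoint $\rho_*\cP\to Q$. Its pull-back is the morphism $\bigoplus_{g\in H}(g,1)^*P\to N$ whose components are the translates of the inclusion of $P$. These are split monomorphisms from the pairwise non-isomorphic summands of $N$. So the morphism is invertible modulo the radical, and $\rho_*\cP\cong Q$.
\end{proof}

\end{document}
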